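\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\hS}{\widehat{\mathrm{S}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\hFI}{\widehat{\mathrm{FI}}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\HK}{H^{K}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Representation stability for Milnor fibers]{A short proof of representation stability for pure braid group Milnor fibers}
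\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Tosteson proved representation stability, with quadratic ranges, for the homology of the Milnor fiber $F_n$ of the braid arrangement. We give a short proof based on a free resolution for the pure braid group. It shows that $H_i(F_n,\Z)$ is generated in degree $\leq 3i$ and has trivial monodromy for $n\geq 3i+2$. Both bounds are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Conf_n(\C)$ for the space of $n$-tuples of distinct complex numbers, and let $q_n\colon\Conf_n(\C)\to\C^*$ be the polynomial $\prod_{j<m}(x_j-x_m)$. The Milnor fiber of the braid arrangement is
\[F_n=q_n^{-1}(1).\]
For $n\geq 2$ it carries an action of the group
\[\hS_n=\{(\sigma,d)\in \rS_n\times\Z ~|~ \sgn\sigma=(-1)^d\},\]
in which $(\sigma,d)$ permutes the coordinates by $\sigma$ and multiplies them by $\exp\big(\pi\sqrt{-1}\,d/\binom n2\big)$. The central element $\tau=(e,2)$ acts as the monodromy, a generator of the group of roots of unity $\mu_{\binom n2}$.

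Settepanella \cite[Theorem 1.1 and \S 5]{Sett} proved that the monodromy is trivial on $H_i(F_n,\Q)$ when $n\geq 3i+2$. In answer to a question of Denham, Miller and Tosteson \cite{MT} introduced a variant $\hFI$ of the category $\FI$ of \cite{CEF}, with automorphism groups $\hS_n$, and proved the following theorem. The purpose of this paper is to give a simpler proof.

\begin{atheorem}[Miller--Tosteson]\label{theoremA}
The $\hFI$-module $\{H_i(F_n,\Z)\}_n$ is finitely generated for every $i$.
\end{atheorem}

The quantitative form of Theorem \ref{theoremA} in \cite[\S 3.3]{MT} bounds the generation degree by $8i+3i^2$ and the presentation degree by $14i+6i^2$, for any constant coefficients. Theorem \ref{mainRange} below lowers these bounds to $3i$ and $3i+1$, which confirms the expectation expressed there that the range is linear. The same argument gives Settepanella's range over the integers. The range in \cite[Theorem B]{MT} is $n\geq 2+8i+3i^2$.

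\begin{atheorem}\label{theoremB}
If $n\geq 3i+2$, then $\mu_{\binom n2}$ acts trivially on $H_i(F_n,\Z)$. These groups, for $n\geq 3i+2$, form a finitely generated $\FI$-module.
\end{atheorem}

For $i\geq1$, neither this range nor the generation degree $3i$ can be improved (Remark \ref{sharp}). We also recover the calculation of the stable homology, in the improved range.

\begin{atheorem}\label{theoremC}
If $n\geq 3i+2$, then $H_i(F_n,\Z)$ is free abelian, and the projection induces an $\rS_n$-equivariant injection
\[H_i(F_n,\Z)\to H_i(\Conf_n(\C)/\C^*,\Z)\]
whose cokernel is finite and killed by $\binom n2$.
\end{atheorem}

All references to \cite{MT} are to the arXiv version of September 2019. Theorem C of that version also asserts that the cokernels agree with a finitely generated $\FI$-module. We omit this clause because it fails for $i=1$; see Remark \ref{cokernel}.

The proof in \cite{MT} combines a connectivity theorem for arc complexes \cite{HW}, a spectral sequence in central stability homology, and the theory of local and stable degree of \cite{CMNR}. We use none of these. Beyond basic homological algebra, our inputs are classical: the asphericity of $\Conf_n(\C)$, its Betti numbers, and Artin's semidirect product decomposition of the pure braid group.

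\subsection{Description of the argument}

We compute $H_*(F_n,\Z)$ with a complex of free $\Z[t^{\pm1}]$-modules, where $t$ is the monodromy. Each basis element of degree $i$ involves at most $2i$ strands, and the differential has the form $(t-1)\delta$. A cycle that leaves two strands unused is a $\delta$-boundary. A diagram chase turns this into an induction:
\begin{itemize}
\item if all $i$-cycles are sums of cycles on at most $3i$ strands, then $\delta$ is exact in degree $i$ on $3i+2$ or more strands;
\item this exactness is what the chase needs to write $(i+1)$-cycles as sums of cycles on at most $3i+3$ strands.
\end{itemize}

Several ingredients come from earlier work. The resolution is a tensor product form of the one constructed by Cohen--Suciu \cite[Theorem 2.11]{CS}, who applied it to Milnor fibers. At the chain level we use only order-preserving injections, as Putman--Sam--Snowden \cite{PSS} do for unipotent groups. This avoids the obstacle noted in \cite[\S 3.3]{MT}, that $\hFI$ does not appear to act on chains. Our Koszul complex is the one that computes $\FI$-homology \cite{CE}, and Gan--Li \cite{GL} obtained linear ranges from complexes of induced $\FI$-modules. Divisibility of the differential by $t-1$ is a known consequence of minimality (see \cite[Remark 2.1]{BS}), and dividing by it is an instance of d\'ecalage \cite[\S 8]{BO}. That two unused strands make the monodromy trivial is observed in \cite[\S 2.3]{MT}. What we add is the induction on cycles, Proposition \ref{induction}.

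\section{Algebraic preliminaries}

In this section we recall the definitions of \cite[\S 2.1]{MT} and give a criterion for bounding generators and relations. We write $[n]=\{1,\dots,n\}$.

\subsection{$\hFI$-modules}

Let $\hS_0$ and $\hS_1$ be trivial. The objects of $\hFI$ are the integers $n\geq0$, and for $k\leq n$ the morphisms are
\[\hFI(k,n)=\hS_n/\hS_{n-k},\]
where $\hS_{n-k}$ is placed on the last $n-k$ letters. The composite of $[s]\colon k\to n$ and $[s']\colon n\to m$ is $[s's]$, where $\hS_n$ is placed on the first $n$ letters in $\hS_m$.

A morphism $[(\sigma,d)]\colon k\to n$ has an underlying injection $\sigma|_{[k]}$. Two morphisms with the same underlying injection differ by a power of $\tau\in\hS_n$. If $n-k\geq2$, then $\tau\in\hS_{n-k}$, so they are equal.

\begin{definition}
An \emph{$\hFI$-module} is a functor from $\hFI$ to abelian groups. Given a sequence $W$ of $\hS_k$-modules $W_k$, the \emph{induced} module is $\I(W)=\bigoplus_k\Z\hFI(k,-)\otimes_{\hS_k}W_k$.

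A module $M$ has \emph{generation degree} $\leq d$ if it is a quotient of some $\I(W)$ with $W_k=0$ for $k>d$; equivalently, if $M_0,\dots,M_d$ generate $M$. It is \emph{finitely generated} if it is a quotient of some $\I(W)$ with $\bigoplus_kW_k$ a finitely generated abelian group. It has \emph{presentation degree} $\leq r$ if it is the cokernel of a map $\I(V)\to\I(W)$ with $V_k=W_k=0$ for $k>r$.
\end{definition}

\subsection{Koszul homology}\label{koszul}

A \emph{cube} is a functor $N$ from the poset of subsets of $[n]$ to abelian groups. For $S\subseteq[n]$, its \emph{Koszul complex} has terms
\[K_p(N,S)=\bigoplus_{J\subseteq S,\ |J|=p}N(S\setminus J).\]
The differential $\partial$ maps the summand indexed by $J=\{j_1<\dots<j_p\}$ to the summand indexed by $J\setminus\{j_a\}$ by $(-1)^{a-1}$ times the structure map. We denote the homology by $\HK_p(N,S)$. Thus $\HK_0(N,S)=0$ means that $N(S)$ is spanned by the images of the $N(T)$ with $T\subsetneq S$. A short exact sequence of cubes gives a long exact sequence in $\HK_*$.

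For each order-preserving injection $f\colon[k]\to[m]$, choose a lift $\hat f\in\hFI(k,m)$, with identities lifted to identities. (We fix a choice in \S\ref{conventions}.) The lifts respect composition, because a composite of two non-identity maps has $m-k\geq2$ and so has only one lift. Identifying each $S$ with $[|S|]$ in order, an $\hFI$-module $M$ therefore gives a cube $M(S)=M_{|S|}$ for every $n$.

\begin{lemma}\label{criterion}
Let $M$ be an $\hFI$-module with $\HK_0(M,[n])=0$ for all $n>d$. Then $M$ has generation degree $\leq d$. If also $\HK_1(M,[n])=0$ for all $n>r$, where $r\geq\max(d,2)$, then $M$ has presentation degree $\leq r$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $n$. For the second, choose an exact sequence $0\to Q\to\I(W)\to M\to0$ with $W_k=0$ for $k>d$, and let $n>r$. The group $\I(W)_n$ is spanned by the images of morphisms $n-1\to n$. Since $n\geq3$, we have $\tau\in\hS_{n-1}$, so each of these morphisms is $\hat f\circ s$ for some order-preserving $f$ and some $s\in\hS_{n-1}$. Hence $\HK_0(\I(W),[n])=0$, and the long exact sequence gives $\HK_0(Q,[n])=0$. By the first claim, $Q$ has generation degree $\leq r$.
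\end{proof}

\section{Representation stability}

In this section we prove Theorems \ref{theoremA} and \ref{theoremB}. Homology has coefficients in an arbitrary abelian group $A$ unless we specify otherwise.

\subsection{Braid groups and the Milnor fiber}\label{conventions}

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$. The pure braid group $P_n$ is generated by the elements
\[a_{j,m}=\sigma_{m-1}\cdots\sigma_{j+1}\,\sigma_j^2\,\sigma_{j+1}^{-1}\cdots\sigma_{m-1}^{-1},\qquad 1\leq j<m\leq n.\]
We use two classical facts.
\begin{enumerate}[(i)]
\item $P_m=U_m\rtimes P_{m-1}$, where $U_m$ is free on $a_{1,m},\dots,a_{m-1,m}$ (Artin \cite{Artin}; see \cite[Example 1.3]{CS}).
\item $\Conf_n(\C)$ is a $K(P_n,1)$ \cite{FN}. Its homology is torsion free, with Poincar\'e polynomial $\prod_{m=1}^n(1+(m-1)x)$ \cite{Arnold}.
\end{enumerate}

Let $w\colon P_n\to\Z$ be half the exponent sum, and let $\hP_n=\ker w$. Then $w(a_{j,m})=1$, so $w$ is the map induced by $q_n$. Recording the permutation and the exponent sum of a braid gives a surjection $p_n\colon B_n\to\hS_n$ with kernel $\hP_n$.

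For $n\geq2$, the cover of $\Conf_n(\C)$ corresponding to $\hP_n$ is $\{(x,z)~|~q_n(x)=e^z\}$. The map $(x,z)\mapsto \exp\big(-z/\binom n2\big)x$ is a homotopy equivalence from this cover to $F_n$. It takes the deck transformations over $\Conf_n(\C)/\rS_n$ to the action of $\hS_n$ described in the introduction. Hence $H_i(F_n)=H_i(\hP_n)$, and this is trivially true for $n\leq1$ as well. The $\hFI$-module $H_i(F)$ is defined in \cite[\S 3.1]{MT} by letting $[p_n(b)]\in\hFI(k,n)$ act through the homomorphism
\[\hP_k\to\hP_n,\qquad x\mapsto bxb^{-1}.\]

\begin{lemma}\label{relabel}
For each order-preserving injection $f\colon[k]\to[n]$ there is a braid $b_f\in B_n$ whose permutation extends $f$, such that $b_fa_{j,m}b_f^{-1}=a_{f(j),f(m)}$ for all $j<m\leq k$.
\end{lemma}

\begin{proof}
By the braid relations, conjugation by $\sigma_s$ takes $a_{j,s}$ to $a_{j,s+1}$, takes $a_{s,m}$ to $a_{s+1,m}$ for $m>s+1$, and fixes $a_{j,m}$ when $j,m\notin\{s,s+1\}$. Use these conjugations to move the index $k$ to $f(k)$ one step at a time, then $k-1$ to $f(k-1)$, and so on.
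\end{proof}

From now on we fix $n$, and $S,T$ denote subsets of $[n]$. Let $P_S\subseteq P_n$ be generated by the $a_{j,m}$ with $j,m\in S$, and let $\hP_S=P_S\cap\hP_n$. By Lemma \ref{relabel}, relabeling the generators in order is an isomorphism $P_{|S|}\cong P_S$ preserving $w$. Under these isomorphisms, an inclusion $P_T\subseteq P_S$ becomes conjugation by $b_f$, where $f\colon[|T|]\to[|S|]$ records the position of $T$ in $S$. We take the class of $b_f$ as the lift $\hat f$ in \S\ref{koszul}. The cube associated to $H_i(F)$ is then $S\mapsto H_i(\hP_S)$, with the maps induced by inclusion.

\subsection{Construction of a chain complex}

A \emph{cell} is a formal product $e=e_1\otimes\dots\otimes e_n$ in which each $e_m$ is either $1$ or $a_{j,m}-1$ for some $j<m$. Its \emph{degree} is the number of factors of the second kind, and its \emph{support} is the set of indices $j,m$ that occur in these factors. A cell of degree $i$ has support of size at most $2i$. By (ii), the number of cells of degree $i$ is the $i$th Betti number of $P_n$.

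\begin{proposition}\label{resolution}
For each $S$ there is a free resolution $L(S)$ of $\Z$ over $\Z P_S$ whose basis is the set of cells supported in $S$. For $T\subseteq S$, the inclusion of bases makes $L(T)$ a $P_T$-subcomplex of $L(S)$.
\end{proposition}

\begin{proof}
Let $G_m=P_{S\cap[m]}$. Let $U_m(S)$ be the free group generated by the $a_{j,m}$ with $j,m\in S$; it is trivial if $m\notin S$. By (i) and relabeling, $G_m=U_m(S)\rtimes G_{m-1}$. So $G_m$ acts on the set $U_m(S)$ by
\[(ug)\cdot x=u\,gxg^{-1}\qquad (u\in U_m(S),\ g\in G_{m-1}),\]
and $P_S=G_n$ acts through the projections $G_n\to G_{n-1}\to\dots\to G_m$.

Let $L_m(S)$ be the two-term complex of $P_S$-modules given by the inclusion of the augmentation ideal, in degree $1$, into $\Z[U_m(S)]$, in degree $0$. Since $U_m(S)$ is a free group, this is a free resolution of $\Z$ over $U_m(S)$. Its basis consists of $1$ in degree $0$ and the $a_{j,m}-1$ with $j,m\in S$ in degree $1$. Set
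\[L(S)=L_1(S)\otimes_\Z\dots\otimes_\Z L_n(S),\]
with the diagonal action. By the K\"unneth theorem, $L(S)$ is a resolution of $\Z$.

We show by induction on $m$ that $L_1(S)\otimes\dots\otimes L_m(S)$ is free over $G_m$ on the products of basis elements. Write $G=G_m$ and $U=U_m(S)$. By induction, the product of the first $m-1$ factors is a direct sum of copies of $\Z[G/U]$, one for each product of basis elements. The map
\[\Z G\otimes_{U}L_m(S)\to\Z[G/U]\otimes L_m(S),\qquad g\otimes x\mapsto gU\otimes gx,\]
is an isomorphism of $G$-modules, and its source is free over $G$ on the basis of $L_m(S)$. This completes the induction.

Finally, the semidirect product decompositions for $T$ are restrictions of those for $S$. So the inclusions $L_m(T)\subseteq L_m(S)$ are $P_T$-equivariant. Their tensor product takes each cell to itself.
\end{proof}

Let $g\in P_n$ act on $A[t^{\pm1}]$ by $t^{w(g)}$, and define
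\[C(S)=A[t^{\pm1}]\otimes_{P_S}L(S).\]
This is a cube of subcomplexes of $C([n])$, and $C_i(S)$ is a sum of copies of $A[t^{\pm1}]$ indexed by the cells of degree $i$ supported in $S$. If $|S|\geq2$, then $w\colon P_S\to\Z$ is onto, so $C(S)=A\otimes_{\hP_S}L(S)$. Hence
\begin{equation}\label{shapiro}
H_i(C(S))=H_i(\hP_S),
\end{equation}
naturally in $S$, with $t$ acting as $\tau$. For $i\geq1$ this also holds when $|S|\leq1$, since both sides vanish.

The differential $d$ of $C([n])$ is given by a matrix over $\Z[t^{\pm1}]$ that does not depend on $A$. Setting $t=1$ in this matrix gives the differential of $\Z\otimes_{P_n}L([n])$. That differential is zero, because the ranks of this complex equal its Betti numbers. So every matrix entry is divisible by $t-1$, and we can write
\[d=(t-1)\delta.\]
The map $\delta$ preserves each $C(S)$. Multiplication by $t-1$ is injective on $A[t^{\pm1}]$, so $\delta^2=0$, and $d$ and $\delta$ have the same cycles. We write $Z_i(S)\subseteq C_i(S)$ for the cube of cycles.

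\subsection{Proof of stability}

We need one lemma about chains and one about cycles.

\begin{lemma}\label{chains}
If $|S|>2i$, then $K_*(C_i,S)$ is exact.
\end{lemma}

\begin{proof}
The complex is a direct sum over the cells of degree $i$ supported in $S$. A cell with support $E$ occurs in $C_i(S\setminus J)$ exactly when $J\subseteq S\setminus E$. Its summand is therefore the augmented chain complex of the simplex with vertex set $S\setminus E$, with coefficients in $A[t^{\pm1}]$. This simplex is nonempty because $|E|\leq2i$.
\end{proof}

\begin{lemma}\label{spare}
If $T\subseteq S$ and $|S\setminus T|\geq2$, then $Z_i(T)\subseteq\delta C_{i+1}(S)$.
\end{lemma}

\begin{proof}
There is an element $g\in P_S$ with $w(g)=1$ that commutes with $P_T$. Indeed, after relabeling we have $P_S=P_m$ and $P_T=bP_kb^{-1}$ with $b\in B_m$ and $k\leq m-2$, and we can take $g=b\sigma_{k+1}^2b^{-1}$.

The maps $x\mapsto gx$ and $x\mapsto x$ are then both $P_T$-linear chain maps $L(T)\to L(S)$ lifting the identity of $\Z$. Since $L(T)$ is free and $L(S)$ is a resolution, there is a $P_T$-linear homotopy between them. It induces $h\colon C_*(T)\to C_{*+1}(S)$ with $dh+hd=t-1$. For $z\in Z_i(T)$ we get
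\[(t-1)z=dhz=(t-1)\delta hz,\]
and so $z=\delta hz$.
\end{proof}

\begin{proposition}\label{induction}
The following hold for all $i,p\geq0$ and all $S$.
\begin{enumerate}[\rm (a)]
\item If $|S|>3i+p$, then $\HK_p(Z_i,S)=0$.
\item If $|S|\geq3i+2$, then $Z_i(S)=\delta C_{i+1}(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a given $i$, (a) implies (b). Indeed, repeated use of (a) with $p=0$ shows that $Z_i(S)$ is the sum of the $Z_i(T)$ with $T\subseteq S$ and $|T|\leq3i$, and Lemma \ref{spare} applies to each such $T$.

We prove (a) by induction on $i$. Since $Z_0=C_0$, the case $i=0$ is Lemma \ref{chains}. Let $i\geq1$ and $|S|>3i+p$, and take $z\in K_p(Z_i,S)$ with $\partial z=0$. We let $\delta$ act componentwise on Koszul complexes, so that it commutes with $\partial$.

By Lemma \ref{chains}, $z=\partial c$ for some $c\in K_{p+1}(C_i,S)$. The element $\delta c$ lies in $K_{p+1}(Z_{i-1},S)$ and satisfies $\partial\delta c=\delta z=0$. Since $|S|>3(i-1)+(p+1)$, part (a) for $i-1$ gives $\delta c=\partial y$ with $y\in K_{p+2}(Z_{i-1},S)$. The components of $y$ are cycles on subsets of size
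\[|S|-p-2\geq3(i-1)+2,\]
so part (b) for $i-1$ gives $y=\delta c'$ with $c'\in K_{p+2}(C_i,S)$. Now $\delta(c-\partial c')=0$. Thus $c-\partial c'$ lies in $K_{p+1}(Z_i,S)$, and $\partial(c-\partial c')=z$.
\end{proof}

\begin{theorem}\label{mainRange}
For $i\geq1$ and any coefficients $A$, the $\hFI$-module $H_i(F)$ has generation degree $\leq3i$ and presentation degree $\leq3i+1$. The module $H_0(F)$ is induced from degree $0$.
\end{theorem}

\begin{proof}
The module $H_0(F)$ is constant and each $\hFI(0,n)$ is a point, which gives the last claim. Let $i\geq1$ and $M=H_i(F)$. By \eqref{shapiro}, there is an exact sequence of cubes
\[0\to dC_{i+1}\to Z_i\to M\to0.\]
For $n>3i$, the group $\HK_0(M,[n])$ is a quotient of $\HK_0(Z_i,[n])=0$. For $n>3i+1$, consider the exact sequence
\[\HK_1(Z_i,[n])\to\HK_1(M,[n])\to\HK_0(dC_{i+1},[n]).\]
The first term vanishes by Proposition \ref{induction}(a). The last is a quotient of $\HK_0(C_{i+1},[n])$, which vanishes by Lemma \ref{chains} because $3i+1\geq2i+2$. Now apply Lemma \ref{criterion}.
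\end{proof}

\begin{proof}[Proof of Theorems \ref{theoremA} and \ref{theoremB}]
Take $A=\Z$. Each $H_i(F_n,\Z)$ is a finitely generated abelian group, as $F_n$ is a complex affine variety. So Theorem \ref{mainRange} implies Theorem \ref{theoremA}.

For $n\geq3i+2$, Proposition \ref{induction}(b) gives $dC_{i+1}([n])=(t-1)Z_i([n])$, that is,
\begin{equation}\label{stable}
H_i(F_n,\Z)=Z_i([n])/(t-1)Z_i([n]).
\end{equation}
Hence $\tau$ acts trivially. It follows that on the submodule of $H_i(F,\Z)$ in degrees $\geq3i+2$, the action of a morphism depends only on its underlying injection. This submodule is thus an $\FI$-module, and by Theorem \ref{mainRange} it is generated by $H_i(F_{3i+2},\Z)$.
\end{proof}

\begin{remark}\label{sharp}
Let $i\geq1$ and $n=3i+1$. Let $\sigma_j$ act on $\Q[q^{\pm1}]$ by $-q$. By calculations of Frenkel', Markaryan and De Concini--Procesi--Salvetti, the module
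\[H_i(B_n,\Q[q^{\pm1}])\cong H_i([B_n,B_n],\Q)\]
has a summand $\Q[q^{\pm1}]/(q^2+q+1)$; see the main theorem of Callegaro \cite{Cal}. Conjugation by $\sigma_1^2$ acts on this summand as $q^2\neq1$. Since $\hP_n$ has finite index in $[B_n,B_n]$, the group $H_i(F_n,\Q)$ surjects onto $H_i([B_n,B_n],\Q)$. So $\tau$ is nontrivial on $H_i(F_{3i+1},\Z)$, and the range in Theorem \ref{theoremB} is optimal. As $\tau$ fixes every element of $\hFI(k,3i+1)$ for $k<3i$, the generation degree of $H_i(F,\Z)$ is exactly $3i$.
\end{remark}

\section{Stable calculations}

In this section we compare $F_n$ with $X_n=\Conf_n(\C)/\C^*$, using integer coefficients.

\begin{proof}[Proof of Theorem \ref{theoremC}]
Write $C=C([n])$ and $Z=Z([n])$. If $(t-1)c$ is a cycle, then so is $c$. By \eqref{stable}, the group $H_i(F_n)=Z_i/(t-1)Z_i$ therefore embeds in $C_i/(t-1)C_i=H_i(P_n)$, so it is free abelian.

The projection $\pi\colon F_n\to X_n$ is an $\hS_n$-equivariant regular covering with group $\mu_{\binom n2}$. Let $\mathrm{tr}$ be its transfer. The composite $\pi_*\circ\mathrm{tr}$ is multiplication by $\binom n2$. By Theorem \ref{theoremB}, so is $\mathrm{tr}\circ\pi_*$. Thus $\pi_*$ is injective, and its cokernel is killed by $\binom n2$. The cokernel is finitely generated, hence finite.
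\end{proof}

The function $x_1-x_2$ gives a splitting $\Conf_n(\C)\cong\C^*\times X_n$. By (ii), it follows that for $n\geq3i+2$ the groups $H_i(F_n)$ and $H_i(X_n)$ are both free abelian, of rank the coefficient of $x^i$ in $\prod_{m=2}^{n-1}(1+mx)$.

\begin{remark}\label{cokernel}
The cokernels in Theorem \ref{theoremC} do not agree with a finitely generated $\FI$-module when $i=1$, for any choice of equivariant injections. To see this, let $n=p\geq5$ be prime. Let $V=H_1(P_n)$ be the permutation module on the $a_{j,m}$, and let $v$ be their sum. Then $H_1(F_n)=\ker(w\colon V\to\Z)$ and $H_1(X_n)=V/\Z v$.

Since $p$ divides $w(v)=\binom n2$, the vector $v$ gives a nonzero $\rS_n$-invariant in $H_1(F_n)\otimes\F_p$. There is no nonzero invariant in $H_1(X_n)\otimes\F_p$, because $v$ spans the invariants of $V\otimes\F_p$ and $\operatorname{Hom}(\rS_n,\F_p)=0$. So $p$ divides the order of the cokernel of every equivariant injection $H_1(F_p)\to H_1(X_p)$. On the other hand, a finitely generated $\FI$-module of torsion groups is killed by a single positive integer.
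\end{remark}

\end{document}
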